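\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\Mor{\mathrm{Mor}}
\def\Rat{\mathrm{Rat}}
\def\Chow{\mathrm{Chow}}
\def\Mbar{\overline{M}}

\title[Rational curves on prime Fano threefolds]{A short proof of the classification of rational curves on general prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann and Tanimoto classified the components of the space of rational curves on a general prime Fano threefold of genus $3 \leq g \leq 10$. We give a short proof of their theorem. It rests on adjunction for surfaces, a dimension count in the Chow variety, and purity of the branch locus.
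\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth Fano threefold over $\bC$ whose Picard group is generated by $H=-K_X$. The purpose of this paper is to reprove the following theorem of Lehmann and Tanimoto, starting from the classical facts about lines and conics on $X$.

\begin{theo}[{\cite[Theorem 1.1]{LT21}}] \label{theo: main}
Suppose that $H$ is very ample, that $4 \leq H^3 \leq 18$, and that $X$ is general in moduli. For each $d \geq 3$ the space $\Mor_d(\bP^1,X)$ of maps of degree $d$ has exactly the following irreducible components:
\begin{itemize}
\item one whose general member is birational onto its image, and whose curves cover $X$;
\item one consisting of the $d$-fold covers of lines;
\item if $d$ is even, one whose general member is a $(d/2)$-fold cover of a conic.
\end{itemize}
\end{theo}

Here ``general'' refers to a dense Zariski open set which does not depend on $d$.

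The proof in \cite{LT21} is an induction on $d$ by breaking and gluing curves, in the manner of \cite{HRS04}. It draws on the theory of the Fujita invariant $a$, including the classification of $a$-covers and of surfaces with $a$-invariant $3/4$. It also uses theorems on balanced normal bundles and the Abel--Jacobi map for conics. Beheshti, Lehmann, Riedl, and Tanimoto \cite{BLRT22} extended the method to other Fano threefolds, controlling $a$-covers by the three-dimensional minimal model program. Building on this, Burke and Jovinelly \cite{BJ22} classified the families of free curves on every smooth Fano threefold.

We keep the inductive framework but use none of these results. Our starting point is that, from degree $3$ on, a family of rational curves lying in a surface has codimension at least $2$. A parameter count in the Chow variety then describes all degenerations that occur in codimension $1$ (Proposition \ref{prop: codim1}). Multiple covers of lines, which have excess dimension as stable maps, are negligible as cycles. The count has two uses. With Mori's Bend-and-Break it breaks curves into two general pieces. With purity of the branch locus it gives the following substitute for the theory of $a$-covers.

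\begin{theo} \label{theo: nolift}
Let $X$ be as in Theorem \ref{theo: main}, and let $p: Y \to X$ be a finite surjective morphism of degree at least $2$ from a normal variety. If $d \geq 3$, then for a general member $C$ of any component of the space of rational curves of degree $d$, the normalization map $\bP^1 \to C \subset X$ does not lift to $Y$.
\end{theo}

This theorem also helps to start the induction. Together with a theorem of Jordan on permutation groups, it shows that the monodromy of the conics through a general point is doubly transitive, and this is the main step for quartics. For cubics the main step is the connectedness of an ample divisor on the surface of conics, or a regularity bound when $H^3 \leq 6$.

Several ideas are borrowed. The proof of Proposition \ref{prop: surfaces} condenses arguments of \cite[Sections 3 and 5]{LT21}; see \cite{BLRT22, Gao26} for related results on all Fano threefolds. Absorbing a line into a neighboring free curve, as in Section \ref{sec: movable}, comes from \cite[Section 8]{LT21}. Low degree curves are studied through the ambient homogeneous space in \cite{LT21, JO24}, and incidence varieties of pairs are a standard tool for computing monodromy \cite{Har79}. Lifting questions like Theorem \ref{theo: nolift} are studied in \cite{Kol15}, and the analogous monodromy group for lines on a cubic threefold is computed in \cite{GK23}.

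\section{Preliminaries}

Write $H^3 = 2g-2$, so that $3 \leq g \leq 10$ and $X \subset \bP^{g+1}$. Degrees are taken with respect to $H$. Like every smooth Fano variety, $X$ is simply connected. Every surface in $X$ is an ample divisor, and its degree is a multiple of $2g-2$.

\subsection{General prime Fano threefolds}

By the classification \cite{Muk89, IP99}, a general $X$ is the zero scheme of a general section $\sigma \in B = H^0(\bG,\cE)$. Here $\bG$ is a homogeneous space of Picard rank $1$, and $\cE$ is a sum of line bundles $\cO(a)$ with the degrees below (exponents indicate repetition):
\[
\begin{array}{c|cccccccc}
g & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
\bG & \bP^4 & Q^4 & \bP^6 & \mathrm{Gr}(2,5) & \mathrm{OGr}_+(5,10) & \mathrm{Gr}(2,6) & \mathrm{LGr}(3,6) & G_2/P \\
a & 4 & 3 & 2^3 & 1^2,2 & 1^7 & 1^5 & 1^3 & 1^2
\end{array}
\]
The space $\Mor_d(\bP^1,\bG)$ is irreducible for every $d$ \cite{Tho98, KP01}. If $g \geq 5$, then $X$ is an intersection of quadrics. As it contains no plane, it then contains no plane curve of degree $3$.

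\begin{theo} \label{theo: classical}
Let $X$ be general.
\begin{enumerate}
\item The Hilbert scheme $\Gamma$ of lines on $X$ is a smooth irreducible curve of genus at least $2$ \textup{(\cite[Theorem 4.2.7]{IP99})}.
\item The Hilbert scheme $F$ of conics on $X$ is a smooth irreducible surface \textup{(see \cite[Sections 1 and 3.1]{IM07}, and \cite[Theorem 1.1.1]{KPS18} for $g \geq 7$)}.
\end{enumerate}
\end{theo}

\subsection{Deformation theory}

A \emph{rational curve} is an integral curve with normalization $\bP^1$. It is \emph{free} if the tangent bundle pulls back to a globally generated bundle on $\bP^1$. Let $\Rat_d \subset \Chow(X)$ be the locus of rational curves of degree $d$. Stable maps always have genus $0$, and we call one \emph{birational} if its image cycle is reduced. For $d \geq 2$, a component of $\Mbar_{0,0}(X,d)$ is \emph{main} if its general member is birational with irreducible domain. The main components correspond bijectively to the components of $\Rat_d$.

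We use the following standard facts; see \cite[Chapter II]{Kol96}, \cite{FP97}, and \cite{HRS04}.
\begin{itemize}
\item[(D1)] Each component of $\Mor_d(\bP^1,X)$ has dimension at least $d+3$, so each component of $\Rat_d$ has dimension at least $d$. On a smooth projective $n$-fold, a general member $C$ of a covering family of rational curves is free, and its deformations form a family of dimension $-K \cdot C+n-3$.
\item[(D2)] The evaluation map is smooth along free curves. Hence a free curve which is general in its component avoids a given closed subset of codimension $2$ and is transverse to a given surface. Since surfaces in $X$ are ample, the free curves of any one component pass through a general point of any given surface.
\item[(D3)] A stable map $f$ of degree $d$ with $H^1(f^*T_X)=0$ lies on a unique component of $\Mbar_{0,0}(X,d)$, of dimension $d$. Its nodes can be smoothed independently, and each persists along a divisor. If $f$ is birational then so are its small deformations, and the component is main. The vanishing holds if it holds on one component of the domain and all the other components are free.
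\item[(D4)] (Bend-and-Break.) The members of a complete curve in $\Rat_d$ do not all pass through two fixed distinct points.
\end{itemize}

\begin{lemm} \label{lemm: bertini}
Let $f: C \to \bG$ be a stable map of degree $e$ whose image spans a $\bP^e$.
\begin{enumerate}
\item The restriction $B \to H^0(f^*\cE)$ is surjective.
\item For general $X$, every such map with $e \leq 3$ and image in $X$ satisfies $H^1(f^*T_X)=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Put $L=f^*\cO(1)$. Since $h^0(L)=e+1$, linear forms surject onto $H^0(L)$. For $a \geq 1$ we have $H^1(L^{a-1})=0$, so $H^0(L) \otimes H^0(L^a) \to H^0(L^{a+1})$ is onto by the base point free pencil trick.

(2) Only finitely many domains $C$ occur when $e \leq 3$, so fix one. As $T_\bG$ is globally generated, $H^1(f^*T_\bG)=0$ and $\Mor(C,\bG)$ is smooth. By (1), the pairs $(f,\sigma)$ with $f$ as in the statement and $f^*\sigma=0$ form a vector bundle over an open subset of $\Mor(C,\bG)$. Its projection to $B$ is smooth over a general $\sigma$. This means that $d\sigma : H^0(f^*T_\bG) \to H^0(f^*\cE)$ is onto, and the cokernel of this map is $H^1(f^*T_X)$.
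\end{proof}

From now on $X$ is general, so that Theorem \ref{theo: classical} and Lemma \ref{lemm: bertini}(2) apply.

\section{Surfaces in Fano threefolds}

Let $\nu: \widetilde{Z} \to X$ be the evaluation map of the universal line over $\Gamma$, and let $Z$ be its image. We call a rational curve in $Z$ \emph{exceptional} if it is not a line.

\begin{lemm} \label{lemm: lines}
\leavevmode
\begin{enumerate}
\item There are finitely many exceptional curves. Every other rational curve in $X$ meets only finitely many lines.
\item Every conic is reduced. The reducible conics form a family of dimension at most $1$, and all but finitely many of them have trivial normal bundle.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By Lemma \ref{lemm: bertini}, every line $\ell$ has normal bundle $\cO \oplus \cO(-1)$. Its nonzero sections vanish nowhere, so $\nu$ is an immersion, and in particular finite. An immersion which is injective on a compact set is injective on an analytic neighborhood of it. Thus $\ell$ is disjoint from all other nearby lines. The lines meeting $\ell$ therefore form a proper closed, hence finite, subset of $\Gamma$.

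It follows that $\nu$ is birational onto $Z$. So all but finitely many rational curves in $Z$ lift to $\widetilde{Z}$, where they are fibers because $\Gamma$ is not rational. A curve not contained in $Z$ meets finitely many lines because $\nu$ is finite.

(2) A planar double structure on $\ell$ would give a nonzero map $\cO(1) \to N_{\ell/X}$, so there is none. Let $c=\ell \cup \ell'$ be a conic with node $x$. Let $\Pi,\Pi' \subset T_xX$ be the images of $H^0(T_X|_\ell)$ and $H^0(T_X|_{\ell'})$; these are the tangent planes of the two corresponding sheets of $\nu$. By Lemma \ref{lemm: bertini},
\[
T_xX/(\Pi+\Pi') = H^1(T_X|_c)=0.
\]
So the complement of the diagonal in $\widetilde{Z} \times_X \widetilde{Z}$ is a smooth curve with tangent line $\Pi \cap \Pi'$. Its two projections to $\Gamma$ have finite fibers by (1), so they are unramified outside a finite set. Outside this set $\Pi \cap \Pi'$ is tangent to neither line, that is, $T_x\ell' \not\subset \Pi$ and $T_x\ell \not\subset \Pi'$.

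Now $N_{c/X}|_\ell$ is the sheaf of sections of $N_{\ell/X}$ with at most a simple pole at $x$ in the direction of $\ell'$ \cite[Lemma 2.6]{GHS03}. This direction is not that of the summand $\cO$, so $N_{c/X}|_\ell \cong \cO^{2}$. The same holds on $\ell'$, so $N_{c/X}$ is trivial.
\end{proof}

\begin{prop} \label{prop: surfaces}
Let $S$ be a resolution of an integral surface $\Sigma \subset X$ other than $Z$. If $C$ is a nef divisor on $S$ with $C^2>0$, then $(K_S+H) \cdot C>0$.
\end{prop}

\begin{proof}
Suppose not. Successively contract $(-1)$-curves of $H$-degree $0$ until none remain, obtaining $\phi: S \to S'$. Then $H=\phi^*H'$ with $H'$ big and nef, and $K_S-\phi^*K_{S'}$ is effective.

If $K_{S'}+H'$ is nef, then $\phi^*(K_{S'}+H') \cdot C=0$. The Hodge index theorem gives $H' \equiv -K_{S'}$, so $S'$ is a weak del Pezzo surface. If $K_{S'}+H'$ is not nef, it is negative on a $K_{S'}$-negative extremal ray. By construction this ray is not spanned by a $(-1)$-curve. Nor is it spanned by the fibers of a $\bP^1$-bundle, since these would map to lines covering $\Sigma$. So $S'=\bP^2$ and $H'$ is $\cO(1)$ or $\cO(2)$. In all cases $H'^2 \leq 9$ and $(K_{S'}+H') \cdot H' \leq 0$. Thus $\deg \Sigma \leq 9$, and a general hyperplane section of $\Sigma$ has geometric genus at most $1$.

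The surface $\Sigma$ is cut out on $X$ by a form $q$ of degree $n$ with $n(2g-2) \leq 9$. So either $n=1$ and $g \leq 5$, or $n=2$ and $g=3$. In these cases $X \subset \bP^{g+1}$ is a complete intersection of forms $f_i$ of degrees $e_i>n$. Let $\Lambda$ be an integral curve in the singular locus of $\Sigma$. Along $\Lambda$ the gradients $\nabla f_i$ are independent and
\[
\nabla q=\sum \mu_i \nabla f_i, \qquad \mu_i \in H^0(\Lambda,\cO(n-e_i))=0.
\]
So $\Lambda$ lies in the singular locus of $\{q=0\}$. If there is no such $\Lambda$, a general hyperplane section of $\Sigma$ is smooth of genus $g$ (for $n=1$) or $9$ (for $n=2$), a contradiction.

Otherwise $n=2$, the form $q=q(x_0,x_1,x_2)$ has rank $3$, and $\Lambda$ is the line $x_0=x_1=x_2=0$. To first order along $\Lambda$, the quartic $X$ is given by $\sum_{i=0}^2 x_iP_i(x_3,x_4)$, where the $P_i$ are cubics with no common zero. Since $3$ is odd, the image of $(P_0:P_1:P_2)$ is not contained in the conic dual to $q$. Hence a general hyperplane section of $\Sigma$ has a node on $\Lambda$ and no other singularity. Its geometric genus is $8$, again a contradiction.
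\end{proof}

\begin{coro} \label{coro: dimension}
Let $d \geq 2$. An irreducible family of rational curves of degree $d$ which does not cover $X$ has dimension at most $\max(1,d-2)$. The space $\Rat_d$ is nonempty, and each of its components has dimension $d$ and a free general member.
\end{coro}

\begin{proof}
Suppose the family has dimension $m \geq 2$. It sweeps out a surface, which is not $Z$ by Lemma \ref{lemm: lines}. On a resolution $S$ the strict transform $C$ of a general member is nef, and $m \leq -K_S \cdot C-1$ by (D1). By adjunction $C^2 \geq -K_S \cdot C-2>0$. Proposition \ref{prop: surfaces} gives $-K_S \cdot C \leq d-1$, so $m \leq d-2$.

The statement about components now follows from (D1). A general conic is smooth by Lemma \ref{lemm: lines}. Any free curve meets $Z$, so by attaching a line and smoothing we see inductively that $\Rat_d \neq \emptyset$.
\end{proof}

\section{Degenerations and finite covers}

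\begin{prop} \label{prop: codim1}
Let $d \geq 3$, and let $V \subset \Chow(X)$ be an irreducible family of cycles of degree $d$ with connected support and rational components. If $\dim V \geq d-1$, then one of the following holds.
\begin{enumerate}
\item The general member is a rational curve, and the family covers $X$.
\item The general member is a sum $C_1+C_2$ of two distinct rational curves, each of which is general in a component of $\Rat_{\deg C_i}$. Thus each is a line or a general free curve, and at least one is free.
\end{enumerate}
\end{prop}

\begin{proof}
After a generically finite base change, write the general member as $\sum_{i=1}^k m_iC_i$ with distinct rational curves $C_i$ of degrees $d_i$. Each $C_i$ depends on at most $d_i$ parameters. No $C_i$ is exceptional, since otherwise it would be a fixed curve of degree at least $2$, and then $\dim V \leq d-2$.

Choose any component as $C_1$, and order the rest so that each meets an earlier one. Once the earlier ones are fixed, $C_i$ depends on at most $d_i-1$ parameters. This follows from Lemma \ref{lemm: lines} if $d_i=1$, and from Corollary \ref{coro: dimension} and (D2) if $d_i \geq 2$. So if $C_1$ depends on $r$ parameters, then
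\[
d-1 \leq \dim V \leq r+\sum_{i=2}^k (d_i-1) \leq \sum_{i=1}^k d_i-(k-1) \leq d-(k-1).
\]
Hence $k \leq 2$. If $k=2$ we have equality throughout, so $m_1=m_2=1$ and $r=d_1$. As either component can serve as $C_1$, we get (2). If $k=1$, then $d-1 \leq d/m_1$ forces $m_1=1$, and the family covers $X$ by Corollary \ref{coro: dimension}.
\end{proof}

\begin{lemm} \label{lemm: etale}
Let $p: Y \to X$ be a finite surjective morphism from a normal variety. Every lift to $Y$ of a general free curve is contained in the \'etale locus of $p$.
\end{lemm}

\begin{proof}
Outside a closed subset of $X$ of codimension $2$, the map $p$ has the local analytic form $(z_1,z_2,z_3) \mapsto (z_1^r,z_2,z_3)$. By (D2) the curve avoids this subset and is transverse to the branch divisor. So a lift can only pass through points with $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: nolift}]
Suppose that the general member of a component of $\Rat_d$ lifts. Let $V \subset \Chow(Y)$ be the closure of an irreducible family of lifts dominating this component. Pushforward of cycles by $p$ has finite fibers, so $\dim V=d$. The members of $V$ are connected with rational components. Let $\mathcal{C} \subset V \times Y$ be the closure of the family of general members. It is irreducible of dimension $d+1$ and maps onto $Y$.

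Since $X$ is simply connected, purity of the branch locus gives a prime divisor $R \subset Y$ along which $p$ is not \'etale. Its preimage in $\mathcal{C}$ has a component of dimension $d$, which does not dominate $V$ by Lemma \ref{lemm: etale}. The fibers of $\mathcal{C} \to V$ have dimension at most $1$. So $V$ contains an irreducible family of dimension $d-1$ whose members have a component inside $R$.

Apply Proposition \ref{prop: codim1} to the pushforward of this family. Case (1) is impossible, since the curves would lie in $p(R)$. In case (2) the general cycle upstairs is $\widetilde{C}_1+\widetilde{C}_2$, where $\widetilde{C}_i$ is a lift of $C_i$. These two curves meet and one of them lies in $R$, so both meet $R$. But one of the $C_i$ is a general free curve, which contradicts Lemma \ref{lemm: etale}.
\end{proof}

For a main component $M$, let $M^{(1)}$ be the universal curve over the open subset of birational maps from $\bP^1$ onto free curves. It is irreducible and smooth over $X$.

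\begin{coro} \label{coro: fibers}
If $M$ is a main component of degree at least $3$, then the general fiber of $M^{(1)} \to X$ is irreducible. Consequently $M^{(1)} \times_X N^{(1)}$ is irreducible for every main component $N$.
\end{coro}

\begin{proof}
Let $Y$ be the normalization of $X$ in the algebraic closure of $\bC(X)$ inside $\bC(M^{(1)})$. The evaluation map factors through $Y$, so $Y=X$ by Theorem \ref{theo: nolift}. This proves the first claim. The fiber product is smooth over $N^{(1)}$ with irreducible general fiber, which proves the second.
\end{proof}

\section{Low degree curves}

In this section we show that there is a unique main component in degree $3$ and in degree $4$.

\subsection{Conic curves}

Let $\pi: U \to F$ be the universal conic. It is an irreducible threefold, smooth away from the nodes of the fibers, and its evaluation map $s: U \to X$ is generically finite. The map $s$ is \'etale along every conic with trivial normal bundle, in particular along every free conic.

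We use Jordan's theorem \cite[Theorem 13.1]{Wie64} in the following form: \emph{a primitive permutation group of degree $n$ which contains a cycle of length $r$ with $1<r<n$ is doubly transitive.}

\begin{prop} \label{prop: monodromy}
The map $s$ has degree at least $2$, and its monodromy group $G$ is doubly transitive. Hence the stable maps obtained by gluing two distinct free conics at a point form a nonempty irreducible family.
\end{prop}

\begin{proof}
A one-parameter family of free conics sweeps out an ample surface. By (D2) a general conic meets one of its members. So some fiber of $s$ contains two points at which $s$ is \'etale, and $\deg s \geq 2$. The group $G$ is transitive because $U$ is irreducible.

Suppose that $G$ is imprimitive. Let $Y$ be the normalization of $X$ in a field strictly between $\bC(X)$ and $\bC(U)$. The map $U \dashrightarrow Y$ lifts every free conic, and two distinct lifted conics pass through a general point of $Y$. By Lemma \ref{lemm: etale} they lie in the \'etale locus of $Y \to X$. Glue them at that point. Every small deformation of the resulting stable map to $X$ lifts to $Y$. By (D3) these deformations include the general member of a main component of degree $4$, contrary to Theorem \ref{theo: nolift}. So $G$ is primitive.

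The map $s$ is finite outside a subset of $X$ of codimension $2$, so by purity it is branched along some integral surface $D$. Let $x \in D$ be general. The local monodromy around $D$ has one cycle for each point of $s^{-1}(x)$, and the cycles of length $1$ correspond to the points where $s$ is \'etale. There is a cycle of length $1$, because a free conic passes through $x$ by (D2).

Suppose that $s$ ramifies at two points of $s^{-1}(x)$. They lie on distinct conics $c_1,c_2$ with nontrivial normal bundle. Since $x$ is general in $D$, each $c_i$ is a general member of a one-parameter family of such conics sweeping out $D$. By Lemma \ref{lemm: lines} the $c_i$ are smooth and $D \neq Z$. On a resolution $S$ of $D$ their strict transforms are nef, meet each other, and satisfy $-K_S \cdot c_i \geq 2$ by (D1). Then
\[
(c_1+c_2)^2>0 \qquad \text{and} \qquad (K_S+H) \cdot (c_1+c_2) \leq 0,
\]
contrary to Proposition \ref{prop: surfaces}. So the local monodromy is a single nontrivial cycle with a fixed point, and Jordan's theorem applies.

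Finally, the space of ordered pairs of distinct free conics with a chosen common point is \'etale over $X$. By double transitivity it is irreducible.
\end{proof}

\subsection{Varying the threefold}

\begin{lemm} \label{lemm: independent}
Let $C$ be a general member of a main component $M$ of degree $3$ or $4$. Then $C$ is smooth and $B \to H^0(\cE|_C)$ is surjective.
\end{lemm}

\begin{proof}
A singular rational cubic is a plane curve, so $X$ contains none if $g \geq 5$. For $g=3$ (resp.\ $g=4$), the planes in $\bG$ form a family of dimension $6$ (resp.\ $3$). So the singular plane cubics in $\bG$ form a family of dimension $14$ (resp.\ $11$), and each imposes $12$ (resp.\ $9$) conditions on $B$. Those in a general $X$ thus form a family of dimension at most $2$. Hence in degree $3$ the curve $C$ is a twisted cubic, and Lemma \ref{lemm: bertini}(1) applies.

Now let the degree be $4$. By Corollary \ref{coro: fibers}, the free curves of $M$ through a general point $x$ form an irreducible family of dimension $2$. Suppose they sweep out only a surface $\Sigma_x$. For general $y \in \Sigma_x$, the curves through both $x$ and $y$ form a family of dimension $1$. They sweep out both $\Sigma_x$ and $\Sigma_y$, so $\Sigma_x=\Sigma_y$. Thus $\Sigma_x$ contains a $2$-dimensional family of quartics through its general point, and a $3$-dimensional family in all. This contradicts Corollary \ref{coro: dimension}. So the curves of $M$ join two general points of $X$. Hence $C$ is very free, and it is smooth by \cite[Theorem II.3.14]{Kol96}.

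If $C$ spans a $\bP^4$, apply Lemma \ref{lemm: bertini}(1). Otherwise $C$ is a curve of type $(1,3)$ on a smooth quadric surface, which is the only quadric containing $C$ in its span. If $g \geq 5$ this surface would lie in $X$, which is impossible. If $g \leq 4$ then $\cE=\cO(a)$ with $a \geq 3$, and surjectivity follows from $H^1(\bP^1 \times \bP^1,\cO(a-1,a-3))=0$.
\end{proof}

Let $K=\bC(B)$, and let $X_{\overline{K}}$ be the geometric generic member of our family of threefolds. The generality conditions imposed so far are constructible on $B$, and $\overline{K}$ is isomorphic to $\bC$ as a field. So all the results above hold for $X_{\overline{K}}$.

\begin{lemm} \label{lemm: galois}
Let $d \in \{3,4\}$. The group $\mathrm{Gal}(\overline{K}/K)$ acts transitively on the main components of degree $d$ of $X_{\overline{K}}$. If there is only one, then the same is true for a general $X$.
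\end{lemm}

\begin{proof}
Let $\Omega_d \subset \Mor_d(\bP^1,\bG)$ be the open set of embeddings $f$ for which $B \to H^0(f^*\cE)$ is onto. Then
\[
I_d=\{(f,\sigma) \in \Omega_d \times B \mid f^*\sigma=0\}
\]
is a vector bundle over $\Omega_d$, so it is irreducible. Hence the Galois group is transitive on the components of the geometric generic fiber of $I_d \to B$. By Lemma \ref{lemm: independent}, the components of this fiber, or of a general fiber, correspond to the main components of degree $d$. If the geometric generic fiber is irreducible, then so is the general fiber.
\end{proof}

It therefore suffices to find one Galois invariant main component.

\begin{rema}
The fiber of $I_d \to B$ is the zero locus of a general section of a globally generated bundle on $\Omega_d$, as observed in \cite[Section 7]{LT21}. This gives smoothness, but does not by itself give connectedness. An erratum to \cite{LT21} is cited in \cite{BJ22}; we have not seen it and do not rely on it.
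\end{rema}

\subsection{Cubic curves}

\begin{theo} \label{theo: cubics}
There is a unique main component of degree $3$.
\end{theo}

\begin{proof}
We may take $X=X_{\overline{K}}$.

\emph{Suppose that $g \geq 5$.} Fix a general line $\ell$. By Lemma \ref{lemm: lines} the finitely many conics containing $\ell$ have trivial normal bundle. The map $s$ is \'etale along such a conic and injective on it, so it is disjoint from all other nearby conics. Thus the set $\pi(s^{-1}(\ell))$ of conics meeting $\ell$ consists of these isolated points and a closed set $D_\ell$ of conics not containing $\ell$.

Only finitely many surfaces in $U$ are contracted by $s$, and $\ell$ contains the image of none of them. So $s^{-1}(\ell)$ has pure dimension $1$, and $D_\ell$ is the support of the effective divisor $\pi_*s^*[\ell]$. For every curve $\Lambda \subset F$ we have
\[
\pi_*s^*[\ell] \cdot \Lambda=\ell \cdot s_*\pi^*\Lambda>0,
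\]
since $s_*\pi^*\Lambda$ is a nonzero effective divisor on $X$. By Nakai's criterion $\pi_*s^*[\ell]$ is ample. Hence $D_\ell$ is nonempty and connected.

If $c \in D_\ell$, then $c \cup \ell$ is not a plane curve. So it spans a $\bP^3$, and $c \cap \ell$ is a single point. The map $W_\ell=s^{-1}(\ell) \cap \pi^{-1}(D_\ell) \to D_\ell$ is thus a proper bijection, and $W_\ell$ is connected. Gluing $c$ to $\ell$ defines a morphism $W_\ell \to \Mbar_{0,0}(X,3)$, where a contracted component is inserted if $\ell$ passes through the node of $c$. By Lemma \ref{lemm: bertini}(2) and (D3), each point of the image lies on exactly one component, and that component is main. So the whole image lies on a single main component. As $\Gamma$ is irreducible, this component is the same for all but finitely many $\ell$. It is therefore Galois invariant.

\emph{Suppose that $g \leq 4$,} so that $\cE=\cO(a)$ with $a \geq 3$. We claim that two disjoint twisted cubics impose independent conditions on forms of degree $a$. Their ideal sheaves $\cI_1,\cI_2$ on $\bP^{g+1}$ are $2$-regular. So $\cI_1$ has a resolution whose $j$th term is a sum of copies of $\cO(-2-j)$ \cite[Proposition 1.8.8]{Laz04}. By disjointness, tensoring with $\cI_2$ gives a resolution of $\cI_1 \cap \cI_2$. Since $H^{1+j}(\cI_2(a-2-j))=0$ for all $j \geq 0$, we get $H^1((\cI_1 \cap \cI_2)(a))=0$, as claimed.

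The locus in $I_3 \times_B I_3$ where the two curves are disjoint is therefore a vector bundle over an open subset of $\Omega_3 \times \Omega_3$, so it is irreducible. By (D2), general members of any two main components, equal or not, are disjoint. Hence the Galois group is transitive on all ordered pairs of main components. As it preserves the diagonal, there is only one main component.
\end{proof}

\subsection{Quartic curves}

\begin{theo} \label{theo: quartics}
There is a unique main component of degree $4$.
\end{theo}

\begin{proof}
By Proposition \ref{prop: monodromy} and (D3), exactly one main component of $X_{\overline{K}}$ contains the unions of two distinct free conics. It is Galois invariant, so Lemma \ref{lemm: galois} applies.
\end{proof}

\section{Bend and Break} \label{sec: movable}

\begin{lemm} \label{lemm: break}
A main component $M$ of degree $d \geq 5$ contains an irreducible family of birational stable maps $C_1 \cup C_2$ with two components, whose cycles are as in Proposition \ref{prop: codim1}(2).
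\end{lemm}

\begin{proof}
Let $V$ be the image of $M$ in $\Chow(X)$, and let $\partial V$ be the closed subset of cycles which are reducible or nonreduced. Let $V_2 \subset V \times X \times X$ be the closure of the set of general curves with two points on them. It is irreducible of dimension $d+2 \geq 7$. So a general fiber of $V_2$ over its image in $X \times X$ is projective of positive dimension.

If $\dim \partial V \leq d-2$, then the preimage of $\partial V$ has codimension at least $2$ in $V_2$, and hence in this fiber. Cutting the fiber by hyperplanes gives a complete curve which avoids $\partial V$, contrary to (D4). So $\partial V$ has a component of dimension $d-1$, and Proposition \ref{prop: codim1}(2) describes its general cycle $C_1+C_2$. A stable map with this cycle has two noncontracted components, and by stability it has no others.
\end{proof}

\begin{theo} \label{theo: unique}
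For every $d \geq 2$ there is a unique main component $M_d$ of degree $d$.
\end{theo}

\begin{proof}
For $d \leq 4$ see Theorems \ref{theo: classical}, \ref{theo: cubics}, and \ref{theo: quartics}. Let $d \geq 5$ and assume the result in lower degrees. For $2 \leq e \leq d-2$, let $\Delta_e=\Delta_{d-e}$ be the locus of birational stable maps formed by two free curves of degrees $e$ and $d-e$. One of these degrees is at least $3$, so $\Delta_e$ is nonempty and irreducible by Corollary \ref{coro: fibers}. By (D3) it meets only one component of $\Mbar_{0,0}(X,d)$.

Consider a birational stable map $f$ of degree $d$ which is a chain, in some order, of a line and two free curves. By (D3) it lies on a unique component. We claim:
\begin{itemize}
\item[($*$)] if the line is attached to a free curve of degree $e$, then this component contains $\Delta_{e+1}$.
\end{itemize}
Indeed, smooth the node between these two curves and keep the other node. This gives a family of dimension $d-1$ of birational maps with two components, of degrees $e+1$ and $d-e-1 \geq 2$. Such a map is determined by its cycle up to finitely many choices, so both components are generically free by Proposition \ref{prop: codim1}.

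Let $2 \leq e \leq d-3$. By (D2) we can attach distinct free curves of degrees $e$ and $d-e-1$ at two general points of a general line. Applying ($*$) at each node shows that $\Delta_{e+1}$ and $\Delta_{d-e}=\Delta_e$ lie on the same component. So all the $\Delta_e$ lie on one main component $M_d$.

Now let $M$ be any main component of degree $d$, and take the family given by Lemma \ref{lemm: break}. If neither $C_i$ is a line, then $M$ meets some $\Delta_e$, and so $M=M_d$. Otherwise $C_2$, say, is a line and $C_1$ is general in $M_{d-1}$. The closure of the family in
\[
\Mbar_{0,1}(X,d-1) \times_X \Mbar_{0,1}(X,1)
\]
maps into $M$ by gluing, and maps onto $M_{d-1}$ by properness. By (D3), $M_{d-1}$ contains a union of two distinct free curves of degrees $2$ and $d-3$, glued at a point outside $Z$. (For $d=5$ such a union exists by Proposition \ref{prop: monodromy}.) So $M$ contains this union with a line attached. The point of attachment maps to $Z$, so it is not the node. By ($*$), $M$ contains some $\Delta_e$, and again $M=M_d$.
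\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: main}]
Each map of degree $d$ is an $m$-fold cover of a rational curve of degree $e$, where $me=d$. The space $\Rat_e$ is irreducible of dimension $e$ by Theorem \ref{theo: classical}, Corollary \ref{coro: dimension}, and Theorem \ref{theo: unique}. So the maps of type $(m,e)$ form an irreducible family of dimension $e+2m+1$. By (D1) this family can be dense in a component only if $e+2m+1 \geq me+3$, that is,
\[
(m-1)(e-2) \leq 0.
\]
This leaves the cases $m=1$, $e=2$, and $e=1$, of dimensions $d+3$, $d+3$, and $2d+2$. These families are disjoint. The first two have the same dimension, while the third is closed and has larger dimension. So none lies in the closure of another, and their closures are the components. The curves of the first family cover $X$ by Corollary \ref{coro: dimension}.
\end{proof}

\begin{thebibliography}{BLRT22}

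\bibitem[BJ22]{BJ22} A.~Burke and E.~Jovinelly, \emph{Geometric Manin's Conjecture for Fano 3-folds}, arXiv:2209.05517.

\bibitem[BLRT22]{BLRT22} R.~Beheshti, B.~Lehmann, E.~Riedl, and S.~Tanimoto, \emph{Moduli spaces of rational curves on Fano threefolds}, Adv. Math. 408 (2022); arXiv:2010.06795.

\bibitem[FP97]{FP97} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in Algebraic geometry (Santa Cruz 1995), Proc. Sympos. Pure Math. 62, Part 2, AMS, 1997, 45--96.

\bibitem[Gao26]{Gao26} R.~Gao, \emph{The geometric exceptional set for Fano threefolds}, arXiv:2610.23024.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[GK23]{GK23} F.~Gounelas and A.~Kouvidakis, \emph{The Fermat cubic and monodromy of lines}, arXiv:2302.09562.

\bibitem[Har79]{Har79} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

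\bibitem[HRS04]{HRS04} J.~Harris, M.~Roth, and J.~Starr, \emph{Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. 571 (2004), 73--106.

\bibitem[IM07]{IM07} A.~Iliev and L.~Manivel, \emph{Prime Fano threefolds and integrable systems}, Math. Ann. 339 (2007), 937--955.

\bibitem[IP99]{IP99} V.~A.~Iskovskikh and Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[JO24]{JO24} E.~Jovinelly and F.~Okamura, \emph{Rational curves on coindex 3 Fano varieties}, arXiv:2409.00834.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol15]{Kol15} J.~Koll\'ar, \emph{The Lefschetz property for families of curves}, Contemp. Math. 654, AMS, 2015, 143--154.

\bibitem[KP01]{KP01} B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 187--201.

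\bibitem[KPS18]{KPS18} A.~Kuznetsov, Yu.~Prokhorov, and C.~Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. 13 (2018), 109--185.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LT21]{LT21} B.~Lehmann and S.~Tanimoto, \emph{Rational curves on prime Fano threefolds of index 1}, J. Algebraic Geom. 30 (2021), 151--188; arXiv:1808.05590.

\bibitem[Muk89]{Muk89} S.~Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 3000--3002.

\bibitem[Tho98]{Tho98} J.~F.~Thomsen, \emph{Irreducibility of $\overline{M}_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998), 367--376.

\bibitem[Wie64]{Wie64} H.~Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
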